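\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Local fundamental groups of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16G20; Secondary 14B05, 53D20}

\begin{abstract}
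We study the fundamental group of the smooth locus of an arbitrary conical quiver variety. After the variety has been split into factors, the group of each factor is abelian, apart from Kleinian singularities, their symmetric products, and one series of trees. These trees occur in every even dimension $2p\ge4$, and their group is extraspecial of order $2^{2p+1}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $Q$ be a quiver with vertex set $I$ and double $\overline Q$, and let $\alpha\in\N^I$. We work over $\C$. The group $G=(\prod_i\GL(\alpha_i))/\C^*$ acts on $\Rep(\overline Q,\alpha)$ with moment map
\[
\mu(x)_i=\sum_{h(a)=i}x_ax_{a^*}-\sum_{t(a)=i}x_{a^*}x_a .
\]
Points of $Z=\mu^{-1}(0)$ are modules for the preprojective algebra, and the variety $N(\alpha)=Z/\!\!/G$ classifies the semisimple ones. Our subject is the group
\[
\Gamma(\alpha)=\pi_1(N(\alpha)^{\reg}).
\]
Every point of a Nakajima quiver variety is \'etale locally the vertex of one of the cones $N(\alpha)$ \cite{CB3,BS}, so all local fundamental groups of quiver varieties are of this form.

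Since $N(\alpha)$ has symplectic singularities \cite{BS}, this group is finite by Braun's theorem \cite{Braun}; finiteness of its profinite completion is due to Namikawa \cite{Namikawa}. It controls the Harish-Chandra bimodules of full support over quantizations \cite{Losev}. The analogous group is known for nilpotent orbits \cite{CM}, and Nagaoka \cite{Nagaoka} found it for hypertoric varieties. For quivers we know of results only in special cases. Bellamy, Craw, Rayan, Schedler and Weiss \cite{BCRSW} identified the variety of the five-pointed star with the quotient of $\C^4$ by an extraspecial group of order $32$. Lewis and Shlykov \cite{LS} classified the quiver varieties of dimension four and their leaves. Here we treat all quivers and all dimension vectors.

Let $(\alpha,\beta)=2\sum_i\alpha_i\beta_i-\sum_{a\in\overline Q}\alpha_{h(a)}\beta_{t(a)}$ and $p(\alpha)=1-\frac12(\alpha,\alpha)$, and let $\Sigma$ be the set of dimension vectors of simple modules. An element of $\Sigma$ is \emph{real} if $p=0$ and \emph{imaginary} otherwise. By Crawley-Boevey's decomposition theorem \cite[Theorem 1.1, Proposition 1.2]{CB2}, $N(\alpha)$ is a product of varieties $N(\sigma)$ with $\sigma\in\Sigma$ and of symmetric products $S^m(\C^2/H)$. The latter contribute $H\wr S_m$, so we may suppose that $\alpha\in\Sigma$ and that its support is $I$.

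Suppose that $Q$ is the union of two subquivers, each with an arrow, which share only a vertex $u$ with $\alpha_u=1$. The equation at $u$ follows from the others on taking traces, so $N(\alpha)$ is the product of the varieties for the two subquivers. We call $(Q,\alpha)$ a \emph{block} if $p(\alpha)\ge1$ and there is no such splitting. It remains to deal with blocks.

A \emph{leg} is a vertex of dimension one which lies on exactly one edge, not a loop. Take a path $z_0,z_1,\dots,z_{2r}$ ($r\ge0$) of vertices of dimension two, the \emph{spine}, and attach two legs at each end. This gives $\tilde D_{2r+4}$ with its minimal imaginary root. Choose a non-empty subset of $\{z_0,z_2,\dots,z_{2r}\}$, the \emph{centres}, and attach one more leg to each centre. We call the result a \emph{caterpillar}. It is a block by \cite[Theorem 8.1]{CB1}, and it has $p(\alpha)-1$ centres. Our main result is the following.

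\begin{thm}\label{t:main}
Let $(Q,\alpha)$ be a block, and let $p=p(\alpha)$.

(1) If $p=1$, then $Q$ is extended Dynkin and $\Gamma(\alpha)$ is the finite subgroup of $\SL_2$ of the same type.

(2) If $(Q,\alpha)$ is a caterpillar, then $\Gamma(\alpha)$ is extraspecial of order $2^{2p+1}$.

(3) In all other cases $\Gamma(\alpha)$ is abelian.
\end{thm}

Part (1) is the McKay correspondence. In case (3), Kummer theory identifies $\Gamma(\alpha)$ with the dual of the torsion subgroup of the class group of $N(\alpha)$. We give a closed formula for it only under an additional hypothesis. A loopfree vertex $i$ is \emph{balanced} if $(\alpha,\eps_i)=0$, where $\eps_i$ is the coordinate vector. Let $B$ be the set of balanced vertices.

\begin{pro}\label{p:ab}
Let $\alpha\in\Sigma$ have support $I$. Suppose that each module in a stratum of codimension two has exactly one simple summand of imaginary dimension vector. Then the abelianization of $\Gamma(\alpha)$ is the cokernel of
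\[
\Z^I\to\Z^B,\qquad \gamma\mapsto((\gamma,\eps_i))_{i\in B}.
\]
\end{pro}

\begin{exa}
For a vertex of dimension two with $n$ legs, the group is the quaternion group if $n=4$, has order $32$ if $n=5$, and is $(\Z/2)^{n-1}$ if $n\ge6$. For a path of $\ell+1\ge2$ vertices of dimension two with three legs at each end, $N(\alpha)$ has dimension six. The group is abelian if $\ell$ is odd, and extraspecial of order $128$ if $\ell$ is even.
\end{exa}

\begin{cor}\label{c:dynkin}
For Nakajima's affine quiver varieties of Dynkin type, the fundamental group of the smooth locus is the product of an abelian group and finite subgroups of $\SL_2$. In type $A$ it is abelian.
\end{cor}

Section \ref{s:connect} reduces the commutators in $\Gamma(\alpha)$ to those which are visible in codimension four. The use of a connectedness theorem to prove commutativity goes back to Fulton \cite{Fulton} and Nori \cite{Nori}. Section \ref{s:four} treats codimension four, and the later sections decide when a commutator found there survives.

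\section{Preliminary results}
From now on $\alpha\in\Sigma$ has support $I$ and $p=p(\alpha)\ge1$. We write $N=N(\alpha)$, $\Gamma=\Gamma(\alpha)$ and $V_i=\C^{\alpha_i}$. Let $\pi:Z\to N$ be the quotient map, $U\subseteq Z$ the set of simple modules, and $S_i$ the simple module at a loopfree vertex $i$. We use the following facts.

(A) A nonzero vector $\alpha$ is in $\Sigma$ if and only if $(\beta,\alpha-\beta)\le-2$ for all $0<\beta<\alpha$. In this case $Z$ is a reduced and irreducible complete intersection of dimension $\dim\Rep(Q,\alpha)+p$ \cite[Theorems 1.2, 5.6]{CB1}. The real elements of $\Sigma$ are coordinate vectors. An imaginary element $\beta$ has connected support and $(\beta,\eps_i)\le0$ for all $i$, and no bridge in its support joins two vertices of dimension one. If $p(\beta)=1$, then $\beta$ is the minimal imaginary root $\delta$ of an extended Dynkin quiver, a loop counting as $\tilde A_0$.

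(B) Every $N(\gamma)$ is irreducible \cite[Corollary 1.4]{CB2} and normal \cite[Theorem 1.1]{CB3}. Direct sum maps between these cones are finite, since only the origin maps to the origin.

(C) Let $x=\bigoplus_tM_t^{e_t}$, where the $M_t$ are non-isomorphic simples of dimension $\beta_t$. We call the $\beta_t$ the \emph{constituents} of $x$; they need not be distinct. The points of a given type form a smooth irreducible stratum of dimension $2\sum_tp(\beta_t)$, and $N^{\reg}=U/G$. The local quiver of $x$ has $p(\beta_t)$ loops at $t$ and $-(\beta_s,\beta_t)$ edges between $s$ and $t$. Near $x$, the variety $N$ is \'etale isomorphic to $N(e)$ for the local quiver, compatibly with strata, and $Z$ is induced from the corresponding zero fibre. See \cite[\S4]{CB3} and \cite[\S\S3,4]{BS}.

(D) If the stratum of $x$ has codimension $2c$, then $\dim\pi^{-1}(x)\le\dim G+c$ \cite[\S6]{CB3}. Thus a subvariety of $Z$ of codimension $c$ has points over strata of codimension at most $2c$. A divisor consisting of non-simple modules dominates a stratum of codimension two.

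The \emph{slice} at $x$ is the local quiver with dimension vector $e$, after deleting all loops at vertices of dimension one. The \emph{codimension} of a point is that of its stratum.

Let $\hat N$ be the normalization of $N$ in the universal cover of $N^{\reg}$. The map $\hat N\to N$ is a covering over each stratum. We write $\Gamma_x$ for the stabilizer of a point over $x$. It is the image in $\Gamma$ of the group of the slice. If $y$ is in the closure of the stratum of $x$, we can choose the points so that $\Gamma_x\subseteq\Gamma_y$.

\begin{lem}\label{l:slices}
The slice at a point of codimension two is a loopfree extended Dynkin quiver with dimension vector $\delta$. At a point of codimension four, either the slice is loopfree with $p(e)=2$, or it has just one loop, at a vertex $o$ with $e_o=2$ and $(e,\eps_o)=-2$, and all other vertices are balanced.
\end{lem}

\begin{proof}
If the slice has $g$ loops, the codimension is $2(p(e)-g)$. A vertex with $g_t\ge1$ loops has $e_t\ge2$, and $(e,\eps_t)\le-2g_t$ by (A). Hence $2p(e)-2=-\sum_te_t(e,\eps_t)\ge4g$, and the assertions follow.
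\end{proof}

The first statement is part of the description of codimension two leaves in \cite{BS}.

\begin{lem}\label{l:generate}
The representations of $Q$ with endomorphism ring $\C$ form an open set whose complement has codimension at least two, and its inverse image $Z^\circ\subseteq Z$ is a vector bundle over it. The smooth locus of $Z$ is simply connected, and $\Gamma$ is generated by the stabilizers of points of codimension two.
\end{lem}

\begin{proof}
The fibre of $Z$ over a representation $y$ of $Q$ is a vector space of dimension $p+\dim\End(y)-1$ \cite[\S3]{CB1}. As $Z$ is irreducible, this dimension cannot jump along a divisor. So $Z^\circ$ is simply connected, and hence so is the smooth locus. Therefore $\pi_1(U)$ is generated by meridians of divisors of non-simple modules. Now apply (D).
\end{proof}

At a balanced vertex $i$, the moment map equation gives a complex
\[
V_i\to\bigoplus_{j\sim i}V_j\to V_i
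\]
of Euler characteristic zero. It is exact if and only if $S_i$ is neither a submodule nor a quotient. Its determinant $\tau_i$ is an invertible function on the open set where this holds. It is homogeneous of degree zero, and semi-invariant of weight $\pm(\eps_i,-)$. Where the second map is onto, $\tau_i$ is the determinant of the map from $V_i$ to its kernel.

\begin{lem}\label{l:Li}
If $i$ is balanced, the points with a summand $S_i$ form the closure of a stratum $L_i$ of codimension two.
\end{lem}

\begin{proof}
These points form the image of $N(\alpha-\eps_i)$, which is closed and irreducible by (B). Since $\tau_i$ is non-constant of degree zero, it has a pole along a divisor in the normalization of $Z$. So by (D) the image contains a stratum of codimension two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ab}]
We have $\Gamma^{\mathrm{ab}}=H_1(U)/\pi_1(G)$ and $\pi_1(G)=\Z^I/\Z\alpha$. The winding numbers of the $\tau_i$ define a map $H_1(U)\to\Z^B$, which on $\pi_1(G)$ is the stated map, up to sign. We show that it is an isomorphism.

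The real constituents of a stratum of codimension two form the Dynkin part $\Delta$ of its slice. By Lemma \ref{l:Li} these sets $\Delta$ partition $B$. Let $U'$ and $G'$ be the simple locus and the group for the slice. The $G'$-torsor over the minimal resolution is simply connected, because the determinants of the tautological bundles give the basis of $H^2$ dual to the exceptional curves \cite{KN}. In this torsor $U'$ is the complement of $|\Delta|$ divisors, which are the zero divisors of the functions $\tau_i$ of the slice. So $H_1(U')=\Z^\Delta$.

For $i\in\Delta$, the winding numbers of the local and global functions $\tau_i$ agree on the subgroup $\pi_1(G')$, which has finite index. Hence they agree on $H_1(U')$. The other $\tau_i$ are invertible over the stratum. By Lemma \ref{l:generate} the groups $H_1(U')$ generate $H_1(U)$, and the claim follows.
\end{proof}

\begin{lem}\label{l:collide}
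Suppose that $\alpha_o=2$ and that there is exactly one loop $a$ at $o$. Let $x$ be a point at which $x_a$ is diagonal with distinct eigenvalues and all other arrows are zero. Then $\Gamma_x=\Gamma$.
\end{lem}

\begin{proof}
Let $N'$ be the double cover of the open subset of $N$ where the eigenvalues of $x_a$ are distinct, obtained by ordering them as $q_1,q_2$. The discriminant of $x_a$ has a simple zero along a divisor in $Z^\circ$. It does not vanish identically on any stratum of codimension two, for there the summands supported at $o$ have multiplicity one and can be chosen generically. By (D) the divisor meets $U$. Thus the double cover ramifies in $N^{\reg}$, and $\pi_1(N'^{\reg})\to\Gamma$ is onto.

The diagonal torus of the group $\SL_2$ acting on $(x_a,x_{a^*})$ splits $N'$ as $\C^*\times\{q_1-q_2=1\}$, and its orbits are trivial in $\Gamma$. Adding scalars to $x_a$ splits off a line. The remaining factor is contracted to a point of the same type as $x$ by the action with weight $0$ on $a$, weight $2$ on $a^*$ and weight $1$ on the other arrows.
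\end{proof}

\section{Reduction to codimension four}\label{s:connect}
Throughout this section $p\ge2$, and $L$ is a stratum of codimension two. The irreducible components of the inverse image of $\overline L$ in $\hat N$ are called the \emph{sheets} over $L$. They are permuted transitively by $\Gamma$, and they are disjoint over $L$ itself. The \emph{inertia group} of a sheet is the stabilizer of its general point.

\begin{lem}\label{l:functions}
There are nonzero regular functions $\phi_+,\phi_-$ on $Z\setminus\pi^{-1}(\overline L)$ which are homogeneous of degree zero and have opposite nonzero weights for the diagonal torus of $G$.
\end{lem}

\begin{proof}
If $L$ has a real constituent $\eps_i$, then $L=L_i$ and we take $\tau_i^{\pm1}$. Otherwise the slice is a cycle, corresponding to simples $M_0,\dots,M_n$ of multiplicity one. Let $\beta$ be the dimension of $M_0$ and $\gamma=\alpha-\beta$, so that $(\beta,\gamma)=-2$.

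Let $R=\Rep(\overline Q,\alpha)$ and $\Gr=\prod_i\Gr(\beta_i,V_i)$, with tautological subbundles $\mathcal A_i$ and quotients $\mathcal B_i$. Let $\tilde R\to\Gr$ be the vector bundle of representations preserving $\mathcal A$, with projection $f:\tilde R\to R$. Let $\mathfrak q$ be the bundle of endomorphisms preserving $\mathcal A$ which have trace zero on both $\mathcal A$ and $\mathcal B$. Then $\mu f$ is a section of $\mathfrak q$, with zero scheme $\tilde D$ say, and
\[
\dim\tilde R-\operatorname{rank}\mathfrak q=\dim Z+(\beta,\gamma)+1=\dim Z-1.
\]
The image of $N(\beta)\times N(\gamma)$ is a proper irreducible closed subset of $N$ containing $L$. Hence $D=f(\tilde D)$ lies in $\pi^{-1}(\overline L)$.

Let $K\simeq\OO_Z$ and $\tilde K$ be the Koszul complexes of $\mu$ and of this section. There is a natural map $f^*K\to\tilde K$. Dualizing it and applying the trace map of $f$, we obtain an equivariant map $Rf_*(\tilde K\otimes\mathcal N)\to\OO_Z[1]$, where
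\[
\mathcal N=\bigotimes_i(\det\mathcal A_i)^{(\gamma,\eps_i)}\otimes(\det\mathcal B_i)^{-(\beta,\eps_i)}
\]
is the ratio of the two virtual canonical bundles. The scaling action has weight $(\beta,\gamma)+2=0$ on $\mathcal N$. The source is supported on $D$, so we get an equivariant map
\[
H^0(\Gr,\mathcal N)\to H^1_D(Z,\OO_Z)=\OO(Z\setminus D)/\OO(Z).\tag{$*$}
\]
As a line bundle $\mathcal N\cong\bigotimes_i(\det\mathcal B_i)^{-(\alpha,\eps_i)}$. By (A) it is globally generated, so its sections form an irreducible $G$-module.

We show that $(*)$ is nonzero. By the 2-Calabi-Yau property, $\Ext^1(M_t,-)$ is exact on modules without the composition factor $M_t$. So there is a uniserial module $z$ with factors $M_0,\dots,M_n$ and socle $M_0$. The modules $z$, $M_0$ and $z/M_0$ have endomorphism ring $\C$, and $\Hom(M_0,z/M_0)=0$. It follows that $Z$ is smooth at $z$, that $f^{-1}(z)$ is one reduced point, and that the section of $\mathfrak q$ is transverse to zero there. Near $z$, therefore, $f$ embeds $\tilde D$ as a smooth divisor, and our map induces the usual injection $\OO_D(D)\to\mathcal H^1_D(\OO_Z)$.

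Thus $(*)$ is injective. Let $\phi_+$ be a weight vector lifting the image of an extremal weight vector. Its weight is nonzero, since the cocharacter scaling $\mathcal B$ has weight $2$ on a fixed fibre of $\mathcal N$. To obtain $\phi_-$, compose with the involution of $Z$ which replaces $x_a$ by the transpose of $x_{a^*}$ and vice versa.
\end{proof}

\begin{pro}\label{p:connect}
(1) Any two sheets over $L$ are joined by a chain of sheets in which consecutive members share a point of codimension four.

(2) The closures of any two distinct strata of codimension two share a point of codimension four.
\end{pro}

\begin{proof}
Grade $\OO(Z)$ by a large multiple of the usual degree plus a general cocharacter of the diagonal torus. This is a positive grading, and one of $\phi_\pm$ has negative degree. Let $\psi$ be its reciprocal.

Let $\hat Z$ be the normalization of $Z$ in the cover of $U$ with group $\Gamma$. After rescaling the grading, $\OO(\hat Z)[\psi]$ is a positively graded domain of dimension $\dim Z$. The hypersurface $\psi=0$ in its spectrum is non-empty and $\Gamma$-stable. It embeds in $\hat Z$ and lies over $\overline L$. By (D), each of its components lies over a unique sheet, and by symmetry every sheet occurs. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, the components are linked by intersections of dimension at least $\dim Z-2$. Now (D) gives (1).

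For (2), construct $\psi'$ from the second stratum, using the same grading. The locus $\psi=\psi'=0$ in the spectrum of $\OO(Z)[\psi,\psi']$ is non-empty of dimension at least $\dim Z-2$. It embeds in $Z$ and lies over both closures, so (D) applies again.
\end{proof}

\begin{lem}\label{l:branches}
If two sheets over $L$ pass through a point over $x$, and $x$ has codimension four, then their inertia groups are conjugate in $\Gamma_x$.
\end{lem}

\begin{proof}
Direct sum gives a finite surjection $\nu:\prod S^{m}N(\beta)\to\overline L$, where $\beta$ runs over the distinct imaginary constituents of $L$ and $m$ counts repetitions. The source is normal, so each point of $\nu^{-1}(x)$ defines one analytic branch of $\overline L$. The local components over one branch are conjugate under $\Gamma_x$. We may therefore suppose that $\nu^{-1}(x)$ has more than one point.

Let $\beta,\gamma$ be imaginary constituents at different vertices of the slice of $L$, so $(\beta,\gamma)\ge-2$. Suppose that $\eta\le\beta,\gamma$ for some imaginary $\eta\in\Sigma$. We claim that $\beta$ and $\gamma$ are comparable. If $\eta\ne\beta$, then $(\beta,\eta)\le-2$ by (A), so $(\beta,\eps_i)=0$ on $\supp(\gamma-\eta)$. Put $\kappa=\gamma-\min(\beta,\gamma)$ and $\kappa'=\beta-\min(\beta,\gamma)$. Then
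\[
(\kappa,\gamma-\kappa)=(\kappa,\beta-\kappa')=-(\kappa,\kappa')\ge0,
\]
and hence $\kappa=0$ by (A). This proves the claim.

If $\beta=\gamma$ then $p(\beta)\le2$, so a semisimple module of dimension $\beta$ has at most one imaginary summand. If this were the case for all such pairs, $\nu^{-1}(x)$ would be a point. So for some pair $\beta<\gamma$, and then $-2\le(\beta,\gamma)\le-2+(\beta,\beta)$. Thus $\beta=\delta$ has $p(\delta)=1$, and $\alpha=\delta+\gamma$ with $p(\gamma)=p-2\ge2$.

The points of $\nu^{-1}(x)$ are now the summands of $x$ of dimension $\delta$. At most one of them is not simple, so $x=M\oplus x'$ with $M$ simple of dimension $\delta$. Counting dimensions, $M$ is not a summand of $x'$, and $x'$ has codimension two in $N(\gamma)$. The real constituents of $x'$ form a proper subgraph of an extended Dynkin diagram, so they cannot cover $\supp\delta$. Hence all summands of dimension $\delta$ are simple and have multiplicity one.

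Given two of them, move one towards the other inside the stratum, and let $y$ be the limit. The two branches at $x$ lie in a single branch at $y$, so the inertia groups are conjugate in $\Gamma_y$. Lemma \ref{l:collide}, applied to the slice at $y$, shows that $\Gamma_y=\Gamma_x$.
\end{proof}

\begin{cor}\label{c:reduce}
(1) If the inertia group of a sheet is normal in the stabilizer of each point of codimension four on the sheet, then it is normal in $\Gamma$.

(2) The group $[\Gamma,\Gamma]$ is generated by the commutator subgroups of the stabilizers of points of codimension two and four.
\end{cor}

\begin{proof}
In (1), the inertia group is constant along the chains of Proposition \ref{p:connect}, by Lemma \ref{l:branches}. For (2), factor out the subgroup in question. For the same reason, each stratum of codimension two now gives a normal abelian subgroup. These subgroups commute by Proposition \ref{p:connect}(2), and they generate by Lemma \ref{l:generate}.
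\end{proof}

\section{Slices of codimension four}\label{s:four}
Let $\Delta$ be a Dynkin diagram with Cartan matrix $C$, and let $v$ and $w=Cv$ be non-negative vectors. We regard $w$ as a weight, with $(w,w)=v\cdot w=2k$. Let $W$ be a graded space of dimension $w$. Let $\mathcal M$ be Nakajima's variety \cite{Nakajima} of framed modules of dimension $v$ which are generated by the image of $W$. It is smooth, connected and symplectic of dimension $2k$. Each $\tau_j$ defines a section of a line bundle on it.

We need the following weights, in Bourbaki's numbering. The first five rows are the weights $\omega_a+\omega_{a^*}$ with $\omega_a$ minuscule, up to symmetry, where $*$ denotes duality. The rows with $k=2$ give all dominant weights of norm four in the root lattice.
\[
\begin{array}{lll}
\Delta & w & H\\ \hline
A_n & \omega_k+\omega_{n+1-k}\ (2k\le n+1) & \text{$k$ vertices, two apart}\\
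D_n & 2\omega_1 & n-1,\ n\\
D_n & \omega_n+\omega_{n^*} & \text{$1,3,5,\dots$ ($\lfloor n/2\rfloor$ vertices, two apart)}\\
E_6 & \omega_1+\omega_6 & 3,\ 5\\
E_7 & 2\omega_7 & 2,\ 5,\ 7\\
D_n\ (n\ge6) & \omega_4 & n-4,\ n-2\\
E_7 & \omega_6 & 4,\ 6\\
E_8 & \omega_1 & 4,\ 6
\end{array}
\]
In each case $H$ has $k$ pairwise non-adjacent elements, and no vertex is adjacent to three of them. We say that two elements of $H$ are \emph{linked} if they have a common neighbour. The links join the elements of $H$ into a path.

\begin{lem}\label{l:cell}
For these weights there is a $\GL(W)$-equivariant open embedding $T^*\PP\to\mathcal M$, compatible with moment maps, where $\PP=\prod_{i\in H}\PP(P_i)$ and $\dim P_i=2$. In the first five rows $P_i\cong W$. On $T^*\PP$ the following hold.

(1) For $i\in H$, the zero divisor of $\tau_i$ is given by the vanishing of the $i$th cotangent coordinate $\xi_i$.

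(2) For $j\notin H$, it is the pullback of a divisor $Y_j$ on $\PP$, of degree one in the factors adjacent to $j$ and degree zero in the others. If there are two such factors, $Y_j$ is the graph of an isomorphism between them.
\end{lem}

\begin{proof}
Let $P$ be the projective module with top $W$ for the preprojective algebra of $\Delta$. Let $h$ be the Coxeter number and $A=2-C$. The indecomposable projective at $a$ has layers of dimensions $u_0,\dots,u_{h-2}$, where $u_{-1}=0$, $u_0=\eps_a$ and $u_{t+1}=Au_t-u_{t-1}$. These sum to $C^{-1}(\omega_a+\omega_{a^*})$, and the projective at $a^*$ has the same layers in reverse order \cite{MOV}. Thus $P$ has dimension $2v$.

Grade $P$ so that $P(t)$ and $P(-t)$ have the same dimension vector. When $h$ is odd, which happens only in the first row, the two summands are to start in degrees $-(h-1)/2$ and $-(h-3)/2$. Running the recursion shows that $P(0)$ is supported on $H$, with components $P_i$ of dimension two. So the quotients of $P$ by $P(>0)$ and a line in each $P_i$ form a subvariety $\PP$ of $\mathcal M$.

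It is fixed by the action of $\C^*$ which scales all arrows, twisted by the grading of $W$. The symplectic form has weight two and $\dim\PP=k$. So $\PP$ is a component of the fixed locus, with normal bundle $T^*\PP$ of weight two. Its attracting set is open, and is canonically isomorphic to the normal bundle because only one weight occurs. The moment map has weight two, so it is linear on the fibres and is the standard one.

At a point of $\PP$, split the complex at $j$ according to the degree of its middle term. In degrees below $-1$ it agrees with the complex for $P$, and is exact. If $j\in H$ its Euler characteristics in degrees $-1,0,1$ are $1,0,-1$, and otherwise they are all zero. Hence $\tau_j$ is linear on the fibres of $T^*\PP$ if $j\in H$, and constant on them otherwise. On $\PP$, its line bundle is $\OO_j(-2)$ in the first case and $\bigotimes_{i\sim j}\OO_i(1)$ in the second. The only sections of $T\PP\otimes\OO_j(-2)$ are the multiples of $\xi_j$.

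Finally, the locus in $\mathcal M$ where the socle contains exactly $r$ copies of $S_j$ is a $\Gr(r,2r)$-bundle over an open subset of the variety for $v-r\eps_j$, and it has codimension $r^2$ \cite[\S4]{Nakajima}. Those varieties are connected \cite{CB1}. So $\tau_j$ is nonzero and has irreducible zero set, which gives the last assertion.
\end{proof}

Deleting the centre from a caterpillar with $p=2$ leaves one leg and two \emph{forks}. Each fork has type $D_a$ with $a$ even, where $D_2$ means a pair of legs.

\begin{pro}\label{p:four}
Let $(Q,\alpha)$ be the slice at a point of codimension four. One of the following holds.

(1) It splits into two extended Dynkin blocks.

(2) The group $\Gamma$ is abelian.

(3) It is a caterpillar with $p=2$. In this case $[\Gamma,\Gamma]$ is generated by a central element $\zeta$ with $\zeta^2=1$. For each of the five legs $i$ there is an element $t_i$ of an inertia group over $L_i$, and $[t_i,t_j]=\zeta$ for $i\ne j$. The group $\Gamma^{\mathrm{ab}}$ is generated by the four legs of the forks and has exponent two.
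\end{pro}

\begin{proof}
If $Q$ is loopfree and not a block, (1) holds. If it is a loopfree block, then $\sum_i\alpha_i(\alpha,\eps_i)=-2$ gives three types, which we name as in \cite{LS}. There remains the case of a loop.

Each component $\Delta$ of the balanced subgraph is Dynkin, with $v=\alpha|_\Delta$ and with $W$ the sum of the neighbouring spaces. We study $N$ by reducing the product of the open sets of Lemma \ref{l:cell} by the remaining groups.

When $Q$ is loopfree, a module at which all $\tau_j$ are invertible is simple unless it lies over the origin. Indeed a module over a stratum of codimension two has just one imaginary composition factor, so it has a real simple submodule or quotient. We identify the complement of the zero section in $T^*\PP(P_i)$ with $(P_i\setminus0)/\{\pm1\}$, and write $v_i$ for a vector in $P_i$.

\emph{Type I: two unbalanced vertices $u,u'$ of dimension one.} Every $\Delta$ is adjacent to both. Their neighbours have total dimension three, so if $m$ edges join them then $m+\sum k=3$. The non-fundamental dominant weights of norm at most six in the root lattice occur in the first five rows of the table, with two exceptions. These are $(2,0,\dots,0,-1,-1)$ and its dual in type $A$, and $(2,1,1,0,\dots,0)$ in type $D$. For the exceptions $v$ is even on the support of $w$, which is impossible here.

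Treat each edge from $u$ to $u'$, and each chain with $k=1$, as one unlinked factor. There are then three factors, numbered so that only consecutive ones are linked. Each has a coordinate $s_i$ of weight one for the remaining group $\C^*$, and a moment map $y_i$. For a chain, $s_i$ is the product of the arrows. After rescaling,
\[
\Omega=\{(s,y)\in(\C^*)^6\mid y_1+y_2+y_3=0,\ s_i\ne s_{i+1}\text{ if $i,i+1$ are linked}\}
\]
is a $\C^*$-torsor over a dense open subset of $N^{\reg}$. We have $\pi_1(\Omega)=\Z\times F_{12}\times F_{23}\times F_y$. Here $F_{i,i+1}$ is the fundamental group of $\C^*$ or $\C^*\setminus1$, with coordinate $s_i/s_{i+1}$, and $F_y$ is that of the complement of three lines in $\C^2$.

If $i$ is linked and is not trivalent in $\Delta$, then one of the divisors $s_i=0,\infty$ is not among the $Y_j$. Its general point, with $\xi_i\neq0$, is simple, so its meridian is trivial in $\Gamma$. Consequently each component of this meridian in the direct product is central in $\Gamma$. These components are a meridian of $y_i=0$ in $F_y$, and loops around $0$ or $\infty$ in the adjacent $F_{i,i\pm1}$. For an edge or chain, use in the same way the divisor where the reverse arrows vanish.

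Each link has a non-trivalent end. So each direct factor is generated in $\Gamma$ by central elements and one more element, and $\Gamma$ is abelian.

\emph{Type II: one unbalanced vertex, of dimension one.} There is one $\Delta$, with $k=2$. All modules with invertible $\tau_j$ are simple. Use the link to identify $P_1$ with $P_2$, choosing the second vertex to be non-trivalent. Then $N^{\reg}$ contains the quotient by $\{\pm1\}^2$ of
\[
\{(v_1,v_2)\mid\det(v_1,v_2)\,\ell_1(v_1)\ell_2(v_1)\ell_3(v_2)\ne0\}
\]
for nonzero linear forms $\ell_i$, with $\ell_1,\ell_2$ independent.

Where $\ell_3(v_1)\ne0$, the quantities $v_1$, $\ell_3(v_2)$ and $\det(v_1,v_2)$ are coordinates. Scaling them is an action of a torus containing $\{\pm1\}^2$. Its orbits give central elements, and the quotient is $\PP^1\setminus\{\ell_1\ell_2\ell_3=0\}$. If three distinct points are removed, the meridian of $\ell_3(v_1)=0$ is trivial in $\Gamma$. Thus $\Gamma$ is cyclic modulo its centre, so it is abelian.

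\emph{Type III: one unbalanced vertex $c$, of dimension two.} Each $\Delta$ has $w=2\omega$, and $\sum k=\sum2(\omega,\omega)=5$. If $\omega$ were in the root lattice it would be the highest root $\theta$. Then $\delta=\eps_c+\theta$ would satisfy $(\delta,\alpha-\delta)=-1$, contrary to (A).

So $\omega$ is congruent to a self-dual minuscule weight. It is equal to that weight, for otherwise its norm is at least $3$. Lemma \ref{l:cell} gives five vectors $v_i\in V_c$ with $\sum v_i^2=0$. By equivariance, the only divisors $Y_j$ are given by $[i,i+1]=\det(v_i,v_{i+1})=0$ for linked pairs.

Such tuples of rank two, modulo $\SL_2$, form the minimal orbit $(\C^4\setminus0)/\{\pm1\}$ of $\mathfrak{so}_5=\mathfrak{sp}_4$. Dividing by the signs of the $v_i$ gives $(\C^4\setminus0)/E$, where $E$ has order $32$ and is generated by five anticommuting involutions $\sigma_i$; see \cite{BCRSW}. The locus $v_i=0$ is the union of the two eigenplanes of $\sigma_i$, and the $[i,j]$ are non-degenerate quadratic forms. Removing the planes and the quadrics of the links, and dividing by $E$, we obtain an open subset of $N^{\reg}$.

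Let $K\subseteq\Gamma$ be the image of the fundamental group of the complement of the quadrics. We show that $K$ is abelian, by the method of \cite{Nori}. Restrict to a general affine plane and complete it to $\PP^2$. The quadrics become smooth conics which meet pairwise transversally.

The locus $[1,2]=[2,3]=0$ in $\C^4$ consists of four planes. On two of them $v_2=0$. On the other two $v_1,v_2,v_3$ are parallel, and so are $v_4,v_5$. Hence the only triple points are two on the conics $12,23,45$ and two on the conics $12,34,45$, whenever these links are present.

Suppose that the meridian of a conic is central in the local group at all but at most three of its points. After blowing these up, the conic has positive self-intersection. Its inverse image in the normalized cover with group $K$ is therefore connected. The meridian is constant along this inverse image, so it is central in $K$.

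This applies to all the conics, unless there are four links. In that case it applies to $23$ and $34$. The local groups at the triple points are then abelian, so it applies to the other two as well.

It follows that $\Gamma$ is a quotient of an extension of $E$ by $\Z^l$, where $l$ is the number of links. The winding numbers of the invariant functions $[i,i+1]^2$ embed this extension in $E\times\Z^l$. So $[\Gamma,\Gamma]$ is generated by a central element $\zeta$ with $\zeta^2=1$. The meridian $t_i$ of $\xi_i=0$ maps to $\pm\sigma_i$ in $E$, so $[t_i,t_j]=\zeta$ for $i\ne j$.

By the proof of Proposition \ref{p:ab}, the class of $t_i$ in $\Gamma^{\mathrm{ab}}$ is that of the $i$th coordinate vector. If $\zeta\ne1$, the elements of $H$ must therefore have distinct nonzero classes in $\operatorname{coker}(C)\otimes\Z/2$ whenever $k\ge2$. This group must then have rank two, so $\Delta=D_a$ with $a$ even. The third row of the table is impossible for $a\ge6$, because the vertices $1$ and $3$ have the same class. For $a=4$ it is equivalent to the second row. So each $\Delta$ is a leg or a fork, and $Q$ is a caterpillar. The last assertion of (3) follows from Proposition \ref{p:ab}.

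\emph{One loop $a$, at a vertex of dimension two.} As in Type III each $\omega$ is minuscule, but now $\sum k=2$. The remaining equation is $[x_a,x_{a^*}]+v_1^2+v_2^2=0$. Where $v_1,v_2$ are independent the commutator is invertible, and the module is simple. For fixed $v_1,v_2$ the solutions form a torsor for $\C^2\times\SL_2$. Thus $\Gamma$ is a quotient of $\pi_1(\GL_2/\{\pm1\}^2)$. This is abelian, because $\{\pm1\}^2$ lies in the diagonal torus.
\end{proof}

In case (3), the inertia group belonging to a fork $D_a$ with $a\ge4$ has commutator subgroup $\langle\zeta\rangle$, and so it is normal.

\section{Enlarging a slice}\label{s:enlarge}
In this section $x$ is a point whose slice $(Q',e)$ is a caterpillar, or is extended Dynkin of type $D$ or $E$. Its imaginary constituents are legs of $Q'$, so they are mutually orthogonal. Its real constituents form a connected subquiver of $Q$.

\begin{lem}\label{l:enlarge}
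Let $\beta$ be an imaginary constituent, attached in $Q'$ to the vertex $b$.

(1) If $(Q,\alpha)$ is a block and the imaginary constituents are distinct, then $\supp\beta$ contains a real constituent $i\ne b$.

(2) Given any such $i$, there is a point $y$ in the closure of the stratum of $x$ whose slice is the union of $Q'\setminus\{\beta\}$ and a loopfree extended Dynkin diagram $\Theta$ containing $i$. Its dimension vector is $e-\eps_\beta+\delta_\Theta$. The intersection $J$ of these two graphs is a component of $Q'\setminus\{\beta,b\}$, and the vertex of $J$ next to $b$ is an extending vertex of $\Theta$.
\end{lem}

\begin{proof}
(1) By (A), two distinct orthogonal imaginary elements of $\Sigma$ have disjoint and non-adjacent supports. Suppose that $\supp\beta$ contains no real constituent. Then it is joined to the rest of $Q$ by a single edge, which ends at a vertex $u$ of $\supp\beta$ with $\alpha_u=\beta_u=1$. So $Q$ splits at $u$, a contradiction.

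If $\supp\beta$ contains $b$, then no other imaginary constituent is attached to $b$. So $b$ has a real neighbour $i$, and $(\beta,\eps_i)=0$ forces $i\in\supp\beta$.

(2) The vertex $i$ is balanced for $\beta$. Replace the summand of dimension $\beta$ by a general point of the stratum $L_i$ of $N(\beta)$, and let $\Theta$ be the slice of that stratum. In the slice at $y$, the vector $\delta_\Theta$ represents $\beta$. It has product $-1$ with $b$ and product $0$ with the other vertices of $Q'\setminus\{\beta\}$. Hence $b\notin\Theta$, and $b$ is joined to $\Theta$ by one edge, at an extending vertex. Any other vertex adjacent to $\Theta$ belongs to $\Theta$. The description of $J$ follows.
\end{proof}

\begin{lem}\label{l:kleinian}
Suppose that $x$ has codimension two and that $\Gamma_x$ is not abelian. Then its imaginary constituents are distinct. For any $\beta$ and $i$ as in Lemma \ref{l:enlarge}(2), the slice at $y$ is a caterpillar with $p=2$. Its centre is a neighbour of $i$ in $Q$ which is not a constituent of $x$.
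\end{lem}

\begin{proof}
Two equal imaginary constituents have $p=1$. Making the two summands isomorphic gives a point of codimension four whose slice has a loop. Its stabilizer is abelian, by the last case in the proof of Proposition \ref{p:four}, and contains $\Gamma_x$. This is a contradiction.

Now consider the slice at $y$. If it split into two blocks, the real and imaginary constituents of any of its points of codimension two would have disjoint supports. This fails at $i$. So the slice is a caterpillar by Proposition \ref{p:four}, and $x$ lies in the stratum of a fork $D_a$ with $a\ge4$. The imaginary constituent of that stratum is the dimension vector minus the highest root of the fork. Its support meets the fork only in the vertex next to the centre.
\end{proof}

\begin{cor}\label{c:zeta}
For a block with $p\ge2$, the group $[\Gamma,\Gamma]$ is generated by the elements $\zeta$ belonging to points of codimension four whose slices are caterpillars.
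\end{cor}

\begin{proof}
Combine Corollary \ref{c:reduce}(2), Proposition \ref{p:four} and the last two lemmas.
\end{proof}

The centre of such a slice is a vertex $c$ of $Q$ with $(\alpha,\eps_c)=-1$, and $S_c^2$ is a summand of the point. For each $c$ there is at most one such stratum. Indeed $N(\alpha-2\eps_c)$ is irreducible by (B), and $S_c$ does not occur in codimension two.

\section{Caterpillars}\label{s:cat}
\begin{lem}\label{l:nonabelian}
The group of a caterpillar is not abelian.
\end{lem}

\begin{proof}
Let $m=p-1$. Number the legs $1,\dots,m+4$ along the spine, and direct them towards it. Direct the spine by arrows $y_s:V_{z_{s-1}}\to V_{z_s}$, and put $g_s=y_s\cdots y_1$. We call a rational function on $Z$ \emph{even} if it is a square times a unit of $U$. For odd $s$ we have $\tau_{z_s}=\pm\det y_{s+1}/\det y_s$, so $\det g_s$ is even when $s$ is even.

If the leg $j$ is attached at $z_s$ by the vector $u_j$, its reverse arrow is $\pm\tau_j\det(u_j,-)$. Transport all the equations to $z_0$, and identify traceless endomorphisms with binary quadratic forms. The equations become
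\[
\sum_{j=1}^{m+4}d_j\ell_j^2=0,\qquad \ell_j=g_s^{-1}u_j,\quad d_j=\pm\tau_j\det g_s .
\]
The $d_j$ are even. For $0\le i\le m$, let $q_i=\sum_{j\le i+2}d_j\ell_j^2$ and $a_i=\det q_i$. Modulo squares, $a_0=d_1d_2$ and $a_m=d_{m+3}d_{m+4}$.

For $0<i<m$, let $y,y'$ be the two arrows after the $i$th centre. Then $q_i$ corresponds to $\pm y^*y$. The matrices $y'y$ and $y^*y'^*$ are nonzero on $U$, and their product is the scalar $\pm\det(y^*y)$. So $y^*y'^*$ is a unit $\varphi_i$ times the adjugate of $y'y$. Hence $a_i=\varphi_i\det y\det y'$ up to a constant, and $a_i$ is even.

Over the field $\C(Z)$, the form $q_i$ is a restriction of $q_{i-1}\perp\langle d_{i+2}\rangle$. Therefore $q_{i-1}\perp\langle d_{i+2}\rangle\cong q_i\perp\langle f_i\rangle$, where $f_i=a_{i-1}a_id_{i+2}$. It follows that
\[
\langle d_1,\dots,d_{m+2}\rangle\cong\langle d_{m+3},d_{m+4},f_1,\dots,f_m\rangle .
\]
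Each entry defines a class in $H^1(U,\Z/2)$. For each side, form the sum of the cup products of all pairs of entries, and let $h\in H^2(U,\Z/2)$ be the difference of the two sums.

The two forms have the same Hasse invariant, and the Brauer group of $U$ embeds in that of $\C(Z)$. So $h$ is the first Chern class of a line bundle, modulo $2$. Any line bundle on $U$ descends to $N^{\reg}$, and extends to the smooth Nakajima variety obtained by framing at a leg. The rational cohomology of that variety is generated by tautological classes \cite{MN}, and these vanish on $U$. Thus $h$ is the reduction of a torsion class.

Over a general representation of $Q$, the $d_j$ are linear coordinates on the fibre of $Z$, subject only to $\sum d_j\ell_j^2=0$. Let $t_1,t_2\in\pi_1(U)$ be meridians of $d_1=0$ and $d_2=0$. Along the first of these divisors, the only entries with odd order are $d_1$ and $f_1$. Along the second they are $d_2$ and $f_1$.

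If $t_1$ and $t_2$ commuted, they would define a map from a $2$-torus to $U$. On this torus the sum for the left-hand side takes the value $1$, and the sum for the right-hand side takes the value $0$. This is impossible, since the cohomology of the torus is torsion-free. So $\pi_1(U)$ is not abelian.

Finally $\pi_1(G)$ embeds in $H_1(U)$. For suppose that $n\in\Z^I$ is orthogonal to the weights of all the $\tau_j$ and $\varphi_i$. The $\tau_j$ make $n$ linear on the spine between centres, constant beyond the outer centres, and half as large on a leg as on its neighbour. The $\varphi_i$ make it constant between centres. So $n\in\Z\alpha$. It follows that the commutator subgroup of $\pi_1(U)$ embeds in $\Gamma$.
\end{proof}

Given a centre $c$ of a caterpillar and a direction along the spine, we can \emph{cut at $c$}. This means that we keep $c$, its leg and everything beyond it in that direction, together with the previous spine vertex, now with dimension one. The resulting vector belongs to a caterpillar or to $\tilde D_n$, so it is in $\Sigma$.

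For a centre $c$, cut at the nearest centre on each side, if there is one, keeping the part away from $c$. Take simple modules with these dimension vectors and add real simples. We obtain a point $x_c$ of codimension four whose slice is a caterpillar with centre $c$. Let $\zeta_c$ be its element $\zeta$.

If $c,c'$ are consecutive centres at distance $\ell$, the slices at $x_c$ and $x_{c'}$ have forks $D_\ell$ facing each other. These forks belong to the same strata of codimension two. For $\ell\ge4$ there is one such stratum, containing the intermediate vertices as constituents. For $\ell=2$ there are two. One is $L_i$ for the middle vertex $i$, and the constituents of the other are the vectors obtained by cutting at $c$ and $c'$.

A \emph{grafted caterpillar} is obtained from a caterpillar as follows. Delete one of the two last legs, identify the other with an extending vertex of a loopfree extended Dynkin diagram $\Theta$, and add $\delta_\Theta$ to the dimension vector. If $\delta_\Theta$ is used in place of the deleted leg, the points $x_c$ are still defined for the original centres.

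\begin{lem}\label{l:central}
Let $(Q,\alpha)$ be a caterpillar or grafted caterpillar with $p\ge3$, and suppose that Theorem \ref{t:main} holds for smaller $p$. Then each $\zeta_c$ is central.
\end{lem}

\begin{proof}
We may suppose that $\zeta=\zeta_c\ne1$. If the slice at $x_c$ has a fork $D_a$ with $a\ge4$, its inertia group is normal in $\Gamma$, by Proposition \ref{p:four} and Corollary \ref{c:reduce}(1). The commutator subgroup of this group is $\langle\zeta\rangle$, so we are done.

Otherwise the slice is the five-pointed star, and $\Gamma_{x_c}=E$. Let $j$ be the leg added at $c$. Then $L_j$ is homeomorphic to $N(\alpha-\eps_j)^{\reg}$, and $\alpha-\eps_j$ gives a block with $p$ smaller by one. So the commutator subgroup of $\pi_1(L_j)$ has order at most two.

For a sheet $\Lambda$ over $L_j$, let $K_\Lambda$ be generated by its inertia group and the commutator subgroup of its setwise stabilizer. Then $|K_\Lambda|\le4$. At a point over $x_c$, the local components over $L_j$ correspond to the two eigenplanes of $\sigma_j$. Each is stabilized by the centralizer of $\sigma_j$ in $E$, which is not abelian. Hence $K_\Lambda=\langle\sigma_j,\zeta\rangle$ for each sheet through this point.

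Consider a point of codimension four in $\overline L_j$ which is not in the stratum of $x_c$. By Lemma \ref{l:Li} for $\alpha-\eps_j$, it has no summand $S_c$. So it has an imaginary constituent $\eta$ with $\eta_c>0$.

Suppose that $\eta_c=1$. The edges at $c$ are bridges, so by (A) some neighbour $i$ of $c$ has $\eta_i=2$. As $i$ is balanced and $\alpha_i=2$, we get $(\eta,\eps_i)>0$, which is impossible. Thus $\eta_c=2$, and the slice splits at $\eta$, one block being the double edge to $j$. Only one sheet over $L_j$ passes through a point of this kind.

By Proposition \ref{p:connect}(1), the group $K_\Lambda$ is independent of $\Lambda$, so it is normal. Now take the product of the functions $\tau$ for $j$, for one of the first two legs, and for the odd spine vertices between them. Its weight is divisible by two, so its square root defines a character of $\Gamma$. This character is non-trivial on $\sigma_j$. Hence $\langle\zeta\rangle=K_\Lambda\cap[\Gamma,\Gamma]$ is normal.
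\end{proof}

\begin{pro}\label{p:cat}
Let $(Q,\alpha)$ be a caterpillar, and suppose that Theorem \ref{t:main} holds for smaller $p$. Then $\Gamma$ is extraspecial of order $2^{2p+1}$, and each $\zeta_c$ generates its centre.
\end{pro}

\begin{proof}
By Corollary \ref{c:zeta}, the $\zeta_c$ generate $[\Gamma,\Gamma]$. They are central by Lemma \ref{l:central}, or by Proposition \ref{p:four} if $p=2$. So commutators in $\Gamma$ depend only on conjugacy classes. Consecutive centres share the strata of a fork, so all the $\zeta_c$ are equal to one element $\zeta$. By Lemma \ref{l:nonabelian}, $\zeta\ne1$.

We claim that every stratum of codimension two has some $x_c$ in its closure. This is clear for the $L_i$. Suppose that all constituents of the stratum are imaginary. By (A), no constituent has two adjacent vertices of dimension one. So a spine vertex shared by two constituents has no legs, and its two neighbours lie wholly in one constituent each. Such a vertex contributes $-2$ to their product. An edge between unshared spine vertices in different constituents would contribute $-4$.

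Thus there are just two constituents and one shared vertex. The inequalities in (A) force its neighbours to be centres. This is the second stratum of a fork with $\ell=2$, and the claim follows.

There are $p$ forks $F$, counting the two outer ones. By Lemma \ref{l:generate} and Proposition \ref{p:four}(3), $\Gamma^{\mathrm{ab}}$ is a quotient of $\bigoplus_FA_F$, where $A_F=(\Z/2)^2$ is generated by the two legs of $F$. The commutator pairing is non-degenerate on each $A_F$, and it has rank one between consecutive forks.

It is zero between other forks. Indeed their strata meet in a point of codimension four by Proposition \ref{p:connect}(2). This point is not in the stratum of any $x_c$, so it falls under case (1) or (2) of Proposition \ref{p:four}.

Now orthogonalize, starting from one end. The projection of each $A_F$ to the previous summand has one-dimensional image, so the form on $A_F$ is unchanged. Hence the pairing on $\bigoplus_FA_F$ is non-degenerate, and the result follows.
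\end{proof}

\section{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{t:main}]
We use induction on $p$. By Proposition \ref{p:cat}, it suffices to show that a block with $p\ge2$ and non-abelian $\Gamma$ is a caterpillar.

Call a point \emph{exceptional} if its slice is a caterpillar and its stabilizer is not abelian. The stabilizer is then the whole extraspecial group of the slice, so all its elements $\zeta_c$ are non-trivial.

We first show that the imaginary constituents of an exceptional point are distinct. Two equal ones would be legs at the same vertex of the slice. If this vertex is not a centre, they are constituents of the stratum of a fork $D_a$ with $a\ge4$, contrary to Lemma \ref{l:kleinian}. If it is a centre $c$, the two legs give the same stratum of $N$, whose closure contains $x_c$. Their elements $t_i,t_j$ are conjugate in $\Gamma_{x_c}$ by Lemma \ref{l:branches}. Conjugate elements of this group commute, so $\zeta_c=1$, a contradiction.

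Exceptional points exist by Corollary \ref{c:zeta}. Choose one, $x$, of maximal codimension. If it has no imaginary constituent, its slice is $(Q,\alpha)$ and we are done. Otherwise choose $\beta$, $b$, $y$, $\Theta$ and $J$ as in Lemma \ref{l:enlarge}. We show that the slice at $y$ is a caterpillar, which contradicts maximality.

For this purpose we may replace $(Q,\alpha)$ by the slice at $y$. The point $x$ is still exceptional, and $\beta=\delta_\Theta$. There are three cases.

\emph{Case 1: $J$ contains a centre.} Let $c$ be the centre in $J$ nearest to $b$, and cut at $c$, away from $b$. The resulting imaginary vector is supported in $\Theta$, so it is equal to $\beta$. Combine real summands of $x$ into a simple module of this dimension. The new point has two equal imaginary constituents.

If its slice has a centre, the point is exceptional. If not, it lies in the stratum of the end fork at $c$, whose inertia group is not abelian. Both alternatives have been excluded.

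\emph{Case 2: $J$ contains no centre and is not a leg.} Then $b$ is a centre, and $J$ is a fork $D_a$ with $a\ge4$ even. The first vertex of $J$ is extending in $\Theta$, so $\Theta$ has type $\tilde D_n$, $\tilde E_7$ or $\tilde E_8$. In each case one of the two legs of $J$, say $i$, is an end vertex of $\Theta$. Thus $i$ has no neighbour in $Q$ outside $J$.

The stratum of the fork has non-abelian inertia group. Its imaginary constituent is $\ge\beta$, so has $i$ in its support. This contradicts the last assertion of Lemma \ref{l:kleinian}.

\emph{Case 3: $J$ is a leg $i$.} Then $b$ is an end of the spine, and $(Q,\alpha)$ is a grafted caterpillar. Let $c$ be the last of the original centres, and let $D_\ell$ be the last fork. By Lemma \ref{l:central}, the elements $\zeta_{c'}$ for the original centres are all equal to one central element $\zeta\ne1$.

Cut at $c$, away from $\Theta$, and let $x^*$ be the sum of a simple module of that dimension and real simples. This point has codimension four. Its slice is $\Theta$ with the extending vertex $i$ replaced by a fork $D_\ell$. It lies in the closures of the strata of the last fork.

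Suppose that this slice is not a caterpillar. It is a block unless $\Theta=\tilde A_1$ and $\ell=2$, when it splits into two copies of $\tilde A_1$. So $\Gamma_{x^*}$ is abelian by Proposition \ref{p:four}.

The unbalanced vertices of $Q$ are the original centres and the neighbours of $i$ in $\Theta$. If such a neighbour $u$ has dimension two, then $x^*$ has the summand $S_u^2$. By Corollary \ref{c:zeta} and the remark after it, $[\Gamma,\Gamma]=\langle\zeta\rangle$. Thus commutators depend only on conjugacy classes. But $\zeta$ is the commutator of the elements belonging to the two legs of the last fork, and these have conjugates in the abelian group $\Gamma_{x^*}$. This is a contradiction.

So the slice at $x^*$ is a caterpillar. Then $\Theta=\tilde D_n$ with $n$ even, and $(Q,\alpha)$ is a caterpillar, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dynkin}]
As in \cite[\S1]{CB1}, the variety is $N(\alpha)$ for a quiver which becomes Dynkin on deleting a vertex $\infty$ with $\alpha_\infty=1$. Every imaginary element of $\Sigma$ has $\infty$ in its support. So no symmetric products occur, and every block contains $\infty$ and becomes Dynkin when $\infty$ is deleted.

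A caterpillar with one leg deleted still contains an extended Dynkin diagram. Thus no block is a caterpillar. In type $A$, no block has type $\tilde D_n$ or $\tilde E_n$ either. Now apply Theorem \ref{t:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCRSW} G. Bellamy, A. Craw, S. Rayan, T. Schedler and H. Weiss, All 81 crepant resolutions of a finite quotient singularity are hyperpolygon spaces, arXiv:2112.09878.

\bibitem{BS} G. Bellamy and T. Schedler, Symplectic resolutions of quiver varieties, Selecta Math. (N.S.) 27 (2021), Paper No.~36.

\bibitem{Braun} L. Braun, The local fundamental group of a Kawamata log terminal singularity is finite, Invent. Math. 226 (2021), 845--896.

\bibitem{CM} D. H. Collingwood and W. M. McGovern, Nilpotent orbits in semisimple Lie algebras, Van Nostrand Reinhold, 1993.

\bibitem{CB1} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001), 257--293.

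\bibitem{CB2} W. Crawley-Boevey, Decomposition of Marsden-Weinstein reductions for representations of quivers, Compositio Math. 130 (2002), 225--239.

\bibitem{CB3} W. Crawley-Boevey, Normality of Marsden-Weinstein reductions for representations of quivers, Math. Ann. 325 (2003), 55--79.

\bibitem{Fulton} W. Fulton, On the fundamental group of the complement of a node curve, Ann. of Math. 111 (1980), 407--409.

\bibitem{SGA2} A. Grothendieck, Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland, 1968.

\bibitem{KN} P. B. Kronheimer and H. Nakajima, Yang-Mills instantons on ALE gravitational instantons, Math. Ann. 288 (1990), 263--307.

\bibitem{LS} S. Lewis and P. Shlykov, Nakajima quiver varieties in dimension four, arXiv:2510.15160.

\bibitem{Losev} I. Losev, Harish-Chandra bimodules over quantized symplectic singularities, arXiv:1810.07625.

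\bibitem{MOV} A. Malkin, V. Ostrik and M. Vybornov, Quiver varieties and Lusztig's algebra, Adv. Math. 203 (2006), 514--536.

\bibitem{MN} K. McGerty and T. Nevins, Kirwan surjectivity for quiver varieties, Invent. Math. 212 (2018), 161--187.

\bibitem{Nagaoka} T. Nagaoka, The universal covers of hypertoric varieties and Bogomolov's decomposition, arXiv:1910.12066.

\bibitem{Nakajima} H. Nakajima, Quiver varieties and Kac-Moody algebras, Duke Math. J. 91 (1998), 515--560.

\bibitem{Namikawa} Y. Namikawa, Fundamental groups of symplectic singularities, arXiv:1301.1008.

\bibitem{Nori} M. V. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 305--344.
\end{thebibliography}

\end{document}
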